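\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HK}{\mathcal{H}_K}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\FDR}{FDR}

\begin{document}

\title{Permutation Tests against a Shared Reference,\\ with False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding which of $K$ groups differ from one shared reference group. Lee, Dobriban and Tchetgen Tchetgen proved that the Benjamini--Hochberg procedure has exact, distribution-free control of the false discovery rate when each group is tested through a single order statistic. We obtain the same guarantee, at all sample sizes, for every linear rank or permutation statistic with bounded nondecreasing weights, after an explicit smoothing of its permutation $p$-value. The smoothing can be done without randomization, and its cost vanishes in large samples, even for almost exponentially many groups. It cannot be omitted: ordinary linear rank tests can inflate the false discovery rate by a factor arbitrarily close to $1+1/2+\dots+1/K$. The proof rests on a version of Efron's monotonicity theorem for sampling without replacement from an arbitrary finite population. We also prove that, for equal sample sizes, the unmodified one-sided Kolmogorov--Smirnov $p$-values are positively regression dependent. Thus all quantiles can be compared at once with exact control.
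\end{abstract}

\tableofcontents

\section{Introduction}

We study many-to-one comparisons. One sample is drawn from a reference distribution $P$, one from each of $P^{(1)},\dots,P^{(K)}$, and we test the hypotheses $H_k:P^{(k)}=P$. Every test uses the same reference sample, so the $p$-values are dependent, and the procedure of \citet{bh} (BH) has no automatic guarantee on its false discovery rate (FDR).

\citet{ldt} established such a guarantee for their \emph{batch conformal $p$-values}, which see a comparison group through one prespecified order statistic. Their main theorem states that these $p$-values are positively regression dependent. Hence BH at level $\alpha$ has $\FDR\le K_0\alpha/K$, where $K_0$ is the number of true nulls.

Relying on one order statistic has a price. Under a normal location shift, the median has efficiency only $2/\pi$. Moreover, a change that leaves the chosen quantile in place is not detected consistently. We remove this restriction, with the following contributions.

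\paragraph{Exact control for all linear statistics.}
We define \emph{smoothed permutation $p$-values} for any statistic that sums bounded nondecreasing weights over the comparison group. Examples are the Wilcoxon, normal scores and Savage statistics, positive combinations of any number of quantile counts, and the difference in means of bounded outcomes. We prove positive regression dependence and $\FDR\le K_0\alpha/K$ for all sample sizes (Theorem~\ref{thm:main}). The weights need no smoothness or shape condition beyond monotonicity. A nonrandomized version has the same FDR bound.

\paragraph{No asymptotic loss, and a guarantee for ordinary permutation tests.}
At the levels relevant to BH, the nonrandomized $p$-values are within an explicit factor $1+o(1)$ of the ordinary permutation $p$-values. This also gives a finite-sample FDR bound for the ordinary $p$-values, valid under arbitrary alternatives (Theorem~\ref{thm:cost}). Some correction is necessary (Proposition~\ref{prop:fail}).

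\paragraph{Exact control for the Kolmogorov--Smirnov test.}
For equal sample sizes, the classical one-sided Kolmogorov--Smirnov $p$-values are positively regression dependent without any modification (Theorem~\ref{thm:ks}). The conclusion can fail for unequal sizes.

\subsection{Notations}

We write $[N]=\{1,\dots,N\}$ and $\HK=\sum_{j=1}^K1/j$. Logarithms are natural, and $\ii$ is the imaginary unit. A function $\phi$ on the $m$-element subsets of $[N]$ is \emph{increasing} if replacing an element of a subset by a larger element outside it never decreases $\phi$. A set $A\subset\R^K$ is increasing if $x\in A$ and $x\le y$ coordinatewise imply $y\in A$.

\subsection{Problem setup}

As in \citet{ldt}, a fixed score function maps each observation to $\R$, and large comparison scores are evidence against the null. The reference scores are $S_1,\dots,S_n$, and the scores of group $k$ are $S^{(k)}_1,\dots,S^{(k)}_{n_k}$. Put
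\[
N_k=n+n_k,\qquad r_k=\min(n,n_k).
\]
Ties are allowed. To define ranks, we attach an independent $\mathrm{Unif}[0,1]$ tie-breaker to every observation, once for all comparisons. Let $I_0$ be the set of true nulls, so that $K_0=|I_0|$.

\begin{assumption}\label{as}
For each $k\in I_0$, the scores $S_1,\dots,S_n,S_1^{(k)},\dots,S_{n_k}^{(k)}$ are exchangeable conditionally on the scores of the other comparison groups.
\end{assumption}

This holds for independent i.i.d.\ samples. It also holds in a completely randomized experiment on a finite population, when $H_k$ says that treatment $k$ and the control give each unit the same outcome.

\subsection{Related work}

The closest work is \citet{ldt}. Besides their main theorem, they construct a $p$-value based on several quantiles and prove its validity for a single test. They use BH with permutation $p$-values as a baseline that lacks a guarantee. For groups of size one, positive regression dependence is due to \citet{bates}; see \citet{marandon} for exchangeable scores and \citet{deng} for randomized conformal $p$-values. \citet{gazin} combine conformal $p$-values within one batch. Many-to-one rank tests with familywise error control go back to \citet{steel}.

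Independence of the $p$-values given the reference sample is not enough for FDR control. \citet{li} determine the worst case under conditional independence and give a counterexample with a common control. \citet{dobriban} gives a counterexample for two-sided tests with one Gaussian factor.

Our proofs draw on several earlier ideas. \citet{efron} proved that independent log-concave variables are stochastically increasing given their sum, and Theorem~\ref{thm:efron} is a finite-population analogue. Its induction adapts the argument of \citet{fm}, which passes from correlation inequalities for single coordinates to monotone functions. The use of zero-free regions to control characteristic functions follows \citet{ms}. The reduction from FDR control to monotonicity of ranks, by conditioning on the pooled sample, is that of \citet{bates} and \citet{ldt}.

\section{Methodology and theoretical results}

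\subsection{Review of the Benjamini--Hochberg procedure}

Given ordered $p$-values $p_{(1)}\le\dots\le p_{(K)}$ and $\alpha\in(0,1)$, BH rejects the hypotheses with the $k^*$ smallest, where $k^*=\max\{k:p_{(k)}\le\alpha k/K\}$ and $\max\emptyset=0$. The FDR is the expected proportion of true nulls among the rejections, with $0/0=0$.

The vector $p$ is \emph{positively regression dependent} on $I_0$ (PRDS) if $\PP(p\in A\mid p_k=x)$ is nondecreasing in $x$ for every $k\in I_0$ and every increasing set $A$. If the null $p$-values are valid, then $\FDR\le K_0\alpha/K$ under PRDS, and $\FDR\le\HK K_0\alpha/K$ under any dependence \citep[Theorems 1.2 and 1.3]{by}.

\subsection{Existing methods}

For comparison $k$, list the $N_k$ pooled observations with the reference sample first. Give observation $i$ a weight $A_i^{(k)}$ of one of two types:
\begin{itemize}
\item \emph{rank weights}: $a_k$ evaluated at its pooled rank, for a fixed nondecreasing $a_k:[N_k]\to\R$;
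\item \emph{value weights}: $\psi_k$ evaluated at its score, for a fixed nondecreasing $\psi_k:\R\to\R$.
\end{itemize}
The choice may depend on $k$. For $B\subset[N_k]$, let $T_k(B)=\sum_{i\in B}A_i^{(k)}$. The \emph{linear statistic} and its ordinary permutation $p$-value are
\[
T_k=T_k(\{n+1,\dots,N_k\}),\qquad
p_k^\circ=\binom{N_k}{n_k}^{-1}\sum_{|B|=n_k}\One{T_k(B)\ge T_k}.
\]
For $\psi_k(x)=x$, this is the one-sided permutation $t$-test.

All these $p$-values move in the same direction when a reference score changes, so one might expect BH to be valid for them. In the worst case, however, they are as bad as arbitrarily dependent $p$-values.

\begin{proposition}\label{prop:fail}
For every $K\ge2$ and $\delta>0$, there are a level $\alpha$, sample sizes and rank weights such that, when all scores are i.i.d.\ uniform, BH applied to $(p_k^\circ)$ has $\FDR\ge(1-\delta)\HK\alpha$.
\end{proposition}

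Control can be restored by running BH at level $\alpha/\HK$, whose cost persists in large samples. It can also be restored by replacing BH with a conditionally calibrated procedure \citep{fl}. We instead keep BH as it is and adjust each two-sample $p$-value separately, in a way that does not depend on $K$, $\alpha$ or the other groups.

\subsection{Proposed method: testing with smoothed permutation p-values}

Suppose that $a_k$ or $\psi_k$ takes values in $[0,1]$. For rank weights, this is only a normalization. For an integer $r\ge1$, let $\mathcal Q_r$ be the law of
\begin{equation}\label{eq:noise}
\xi=L+L'+\sigma Z,\qquad \sigma^2=4+\tfrac13\log r.
\end{equation}
Here $L,L',Z$ are independent, $Z$ is standard normal, and $L,L'$ are logistic with distribution function $1/(1+2^{-x})$. The variance of $\xi$ is less than $18+\frac13\log r$. Write $\bar F_r(x)=\PP(\xi\ge x)$, and define $c_r\ge0$ by $\bar F_r(c_r)=1/(r+1)$.

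The smoothed tail function of the permutation distribution is
\[
G_k(w)=\binom{N_k}{n_k}^{-1}\sum_{|B|=n_k}\bar F_{r_k}\big(w-T_k(B)\big).
\]
Draw $\xi_k\sim\mathcal Q_{r_k}$, independently of each other and of the data. The \emph{smoothed permutation $p$-value} and its nonrandomized version are
\begin{equation}\label{eq:p}
p_k=G_k(T_k+\xi_k),\qquad
\bar p_k=\Big(1+\frac1{r_k}\Big)\,G_k(T_k-c_{r_k}).
\end{equation}
The latter may exceed one, which does not affect BH.

\begin{theorem}[Main result: FDR control for all linear statistics]\label{thm:main}
Let Assumption~\ref{as} hold, and let each group use rank or value weights in $[0,1]$. For all $K,n,n_1,\dots,n_K\ge1$ and $\alpha\in(0,1)$:
\begin{enumerate}
\item Each $p_k$ with $k\in I_0$ is uniform on $[0,1]$, and $(p_1,\dots,p_K)$ is PRDS on $I_0$.
\item BH at level $\alpha$, applied to $(p_k)$ or to $(\bar p_k)$, has $\FDR\le K_0\alpha/K$.
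\end{enumerate}
\end{theorem}

\begin{remark}[Computation]\label{rem:mc}
There is no need to enumerate the subsets $B$. The Monte Carlo $p$-values in Algorithm~\ref{alg} are valid and PRDS for every $M\ge1$, so they satisfy the same FDR bound.
\end{remark}

\begin{algorithm}[ht]
\caption{Selection with smoothed permutation $p$-values}\label{alg}
\textbf{Input:} Reference and comparison scores, weight functions with values in $[0,1]$, level $\alpha$, number of draws $M$.

\textbf{Step 1:} For each $k$, draw uniform $n_k$-subsets $B_{k,1},\dots,B_{k,M}$ of $[N_k]$ and variables $\xi_k,\xi_{k,1},\dots,\xi_{k,M}\sim\mathcal Q_{r_k}$. All draws are independent.

\textbf{Step 2:} Compute
\[
\hat p_k=\frac{1+\sum_{b=1}^M\One{T_k(B_{k,b})+\xi_{k,b}\ge T_k+\xi_k}}{M+1}.
\]
\textbf{Return:} The rejection set of BH at level $\alpha$ applied to $(\hat p_k)$.
\end{algorithm}

The main step in proving Theorem~\ref{thm:main} is the following result on finite populations.

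\begin{theorem}[Efron monotonicity for sampling without replacement]\label{thm:efron}
Let $0\le a_1\le\dots\le a_N\le1$, let $B$ be a uniform $m$-subset of $[N]$, and put $T=\sum_{i\in B}a_i$. Let $W=T+\xi$, where $\xi\sim\mathcal Q_r$ is independent of $B$ and $r\ge\min(m,N-m)$. Then $\E[\phi(B)\mid W=w]$ is nondecreasing in $w$ for every increasing $\phi$.
\end{theorem}

\citet{ldt} use the fact that the ordered ranks remain a Markov chain after conditioning on one of them. Conditioning on a sum destroys this structure, so we argue by induction on the population size. The two parts of the noise have separate roles. The Gaussian part makes the sample sum log-concave for every population met in the induction. The logistic part then forces the conditional covariances of $T$ with the indicators $\One{i\in B}$ to change sign only once as $i$ increases, which closes the induction. All proofs are in Appendix~\ref{app}.

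\subsubsection{The cost of smoothing}

Let $v_k$ be the variance of $T_k(B)$ for a uniform $n_k$-subset $B$, given the data. Define
\[
\varepsilon_k=\log(1+r_k)\sqrt{\frac{\log(eK/\alpha)}{v_k}},\qquad
\rho_k=\max_iA_i^{(k)}-\min_iA_i^{(k)}.
\]
When $v_k=0$, we read both $\varepsilon_k$ and $\rho_k\varepsilon_k$ as $\infty$.

\begin{theorem}\label{thm:cost}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item For weights in $[0,1]$ and every dataset with $\varepsilon_k\le1/C$,
\[
p_k^\circ\le\bar p_k\le(1+C\varepsilon_k)\max\Big\{p_k^\circ,\frac{\alpha}{2K}\Big\}.
\]
Consequently, if $C\varepsilon_k\le\delta\le1$ for all $k$, then BH with $(\bar p_k)$ at level $\alpha$ makes every rejection that BH with $(p_k^\circ)$ makes at level $\alpha/(1+\delta)$.
\item Under Assumption~\ref{as}, for arbitrary rank or value weights, bounded or not, BH applied to the ordinary $p$-values $(p_k^\circ)$ has
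\[
\FDR\le\frac\alpha K\sum_{k\in I_0}\E\,\kappa(\rho_k\varepsilon_k),\qquad
\kappa(x)=\begin{cases}1+Cx,&x\le1/C,\\ \HK,&x>1/C.\end{cases}
\]
\end{enumerate}
\end{theorem}

If $s_k^2$ is the sample variance of the pooled weights, then $v_k=nn_ks_k^2/N_k\ge r_ks_k^2/2$. So when $s_k^2$ is bounded below, as for Wilcoxon weights, $\varepsilon_k\to0$ whenever
\[
\log(eK/\alpha)=o\big(r_k/\log^2r_k\big).
\]
For normal scores rescaled to $[0,1]$, the condition has one more factor of $\log N_k$. In this regime, exact control costs only a factor $1+o(1)$ in the level, under any alternative. In particular, the procedure inherits the efficiency of the normal scores test, which is one under normal shifts \citep{cs}.

\subsection{Special case: equal sample sizes and all quantiles at once}

Let $\hat F_0$ and $\hat F_k$ be the empirical distribution functions of the reference scores and of group $k$, with ties broken as above. The one-sided Kolmogorov--Smirnov statistic is $D_k=\sup_x\{\hat F_0(x)-\hat F_k(x)\}$. When $n_k=n$, its exact $p$-value is \citep{gk}
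\[
p_k^{\mathrm{KS}}=\binom{2n}{n+nD_k}\Big/\binom{2n}{n}.
\]

\begin{theorem}\label{thm:ks}
Let Assumption~\ref{as} hold and $n_1=\dots=n_K=n$. For every $n$ and $K$, the $p$-values $(p_k^{\mathrm{KS}})$ are PRDS on $I_0$. Hence BH at level $\alpha$ has $\FDR\le K_0\alpha/K$.
\end{theorem}

This test requires no choice of quantile. It is consistent whenever some quantile of the comparison scores exceeds the corresponding reference quantile.

\begin{remark}[Equal sizes cannot be dropped]
Take $K=n=2$ and $\alpha=1/2$. Let the scores of the reference and of group 1 be i.i.d.\ uniform, and let those of group 2 equal $1/10$. Use exact Kolmogorov--Smirnov $p$-values and let $n_1=n_2\to\infty$. Then $D_1\to\max\{\frac12-S_{(1)},1-S_{(2)}\}$, whose tail function is $1-d-d^2$ for $0\le d\le\frac12$.

If $S_{(1)}<1/10$, which has probability $0.19$, both limiting $p$-values are at most $0.44$ and both hypotheses are rejected. Otherwise $D_2=0$, and $H_1$ alone is rejected when $S_{(2)}<1/2$. This second case has probability $0.4^2$. Thus $\FDR\to0.19/2+0.16=0.255$, which exceeds $K_0\alpha/K=0.25$.
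\end{remark}

\section{Discussion}

A shared reference sample is compatible with exact FDR control by BH for every monotone linear statistic with bounded weights, after a smoothing whose cost vanishes asymptotically. In balanced designs, the Kolmogorov--Smirnov test needs no smoothing.

Although Theorem~\ref{thm:main} is valid at all sample sizes, its noise is substantial in small samples. For Wilcoxon weights and equal sizes, the noise variance is about half the variance of the statistic at $n=10^3$, and about five percent of it at $n=10^4$. In small samples, Theorem~\ref{thm:ks} or batch conformal $p$-values will be preferable.

We have not optimized the constants in \eqref{eq:noise}, and we do not know whether the noise variance must grow like $\log r$. Proposition~\ref{prop:fail} rules out omitting the noise for all weights, but we do not determine the individual weights for which it can be omitted. A version of Theorem~\ref{thm:ks} for unequal sizes, with a vanishing correction, is also left open.

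\begin{thebibliography}{99}

\bibitem[Bates et al.(2023)]{bates}
S.~Bates, E.~Cand\`es, L.~Lei, Y.~Romano and M.~Sesia. Testing for outliers with conformal p-values. \emph{Ann. Statist.} 51, 149--178, 2023.

\bibitem[Benjamini and Hochberg(1995)]{bh}
Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 289--300, 1995.

\bibitem[Benjamini and Yekutieli(2001)]{by}
Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188, 2001.

\bibitem[Blanchard and Roquain(2008)]{br}
G.~Blanchard and E.~Roquain. Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.} 2, 963--992, 2008.

\bibitem[Chernoff and Savage(1958)]{cs}
H.~Chernoff and I.~R.~Savage. Asymptotic normality and efficiency of certain nonparametric test statistics. \emph{Ann. Math. Statist.} 29, 972--994, 1958.

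\bibitem[Deng and Fu(2026)]{deng}
M.~Deng and Y.~Fu. Smoothed conformal testing with small calibration sets. arXiv:2611.27315, 2026.

\bibitem[Dobriban(2026)]{dobriban}
E.~Dobriban. The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208, 2026.

\bibitem[Efron(1965)]{efron}
B.~Efron. Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} 36, 272--279, 1965.

\bibitem[Feder and Mihail(1992)]{fm}
T.~Feder and M.~Mihail. Balanced matroids. \emph{Proc. 24th ACM Symposium on Theory of Computing}, 26--38, 1992.

\bibitem[Fithian and Lei(2022)]{fl}
W.~Fithian and L.~Lei. Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 3091--3118, 2022.

\bibitem[Gazin et al.(2024)]{gazin}
U.~Gazin, R.~Heller, E.~Roquain and A.~Solari. Powerful batch conformal prediction for classification. arXiv:2411.02239, 2024.

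\bibitem[Gnedenko and Korolyuk(1951)]{gk}
B.~V.~Gnedenko and V.~S.~Korolyuk. On the maximum discrepancy between two empirical distributions. \emph{Dokl. Akad. Nauk SSSR} 80, 525--528, 1951.

\bibitem[Hommel(1983)]{hommel}
G.~Hommel. Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biom. J.} 25, 423--430, 1983.

\bibitem[Lee et al.(2025)]{ldt}
Y.~Lee, E.~Dobriban and E.~Tchetgen Tchetgen. Finding distributions that differ, with false discovery rate control. arXiv:2505.13769, 2025.

\bibitem[Li and Zhang(2026)]{li}
Z.~Li and Z.~Zhang. Sharp false discovery rate bounds for the Benjamini--Hochberg procedure under conditional independence. arXiv:2612.48850.

\bibitem[Marandon et al.(2024)]{marandon}
A.~Marandon, L.~Lei, D.~Mary and E.~Roquain. Adaptive novelty detection with false discovery rate guarantee. \emph{Ann. Statist.} 52, 157--183, 2024.

\bibitem[Michelen and Sahasrabudhe(2019)]{ms}
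M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020, 2019.

\bibitem[Schilling et al.(2012)]{ssv}
R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek. \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, 2012.

\bibitem[Steel(1959)]{steel}
R.~G.~D.~Steel. A multiple comparison rank sum test: treatments versus control. \emph{Biometrics} 15, 560--572, 1959.

\end{thebibliography}

\appendix
\section{Proofs of theorems}\label{app}

\subsection{Supporting lemmas}

In the first two lemmas, $T$ and $r$ are as in Theorem~\ref{thm:efron}, with $0\le m\le N$, and $\Lambda(\beta)=\log\E e^{\beta T}$.

\begin{lemma}[Tilted characteristic functions]\label{lem:cf}
Fix $\beta\in\R$. Let $v=\Lambda''(\beta)$ and
\[
\chi(y)=e^{-\Lambda(\beta)-\ii y\Lambda'(\beta)}\,\E e^{(\beta+\ii y)T}.
\]
Then $v\le r/4$ and $|\Lambda'''(\beta)|\le v$. Moreover,
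\[
|\chi(y)|\le e^{-v(1-\cos y)}\quad(0\le y<\pi),\qquad
|\arg\chi(y)|\le vy^3/6\quad(0\le y\le\pi/2).
\]
\end{lemma}

\begin{proof}
Let $\mathsf e_m$ be the $m$th elementary symmetric polynomial. It does not vanish when $z_1,\dots,z_N$ lie in an open half-plane whose boundary passes through $0$. This follows from the Gauss--Lucas theorem, since the $(N-m)$th derivative of $\prod_l(t+z_l)$ at $t=0$ is $(N-m)!\,\mathsf e_m(z_1,\dots,z_N)$. Therefore
\[
\E e^{zT}=\binom Nm^{-1}\mathsf e_m(e^{a_1z},\dots,e^{a_Nz})
\]
has no zeros in the strip $|\operatorname{Im}z|<\pi$, and $\Lambda$ extends analytically to this strip.

We claim that $\operatorname{Im}\Lambda'(z)\ge0$ when $y=\operatorname{Im}z\in(0,\pi)$. For $b\in[0,1)$, define the polynomial
\[
Q_b(t)=\E\big[e^{zT}\,t^{\#\{l\in B:\,a_l>b\}}\big].
\]
Since $T=\int_0^1\#\{l\in B:a_l>b\}\,db$, we have $\Lambda'(z)=\int_0^1Q_b'(1)/Q_b(1)\,db$.

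If $\arg t=-\omega\in(-\pi,0)$, then $Q_b(t)$ is a positive multiple of $\mathsf e_m$ evaluated at nonzero numbers with arguments $a_ly-\omega\One{a_l>b}$. Any two of these arguments differ by less than $\pi$, so $Q_b(t)\ne0$. Thus every root $t_j$ of $Q_b$ has $\operatorname{Im}t_j\ge0$, and $Q_b'(1)/Q_b(1)=\sum_j(1-t_j)^{-1}$ has nonnegative imaginary part. This proves the claim.

Let $t_-$ and $t_+$ be the extreme values of $T$, so that $t_+-t_-\le r$. The function $\zeta\mapsto\Lambda'(\log\zeta)-t_-$ is analytic on $\mathbb C\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, and has nonnegative imaginary part in the upper half-plane. Every such function has the form $b_0+b_1\zeta+\int_{(0,\infty)}\zeta(\zeta+u)^{-1}\nu(du)$, with $b_0,b_1\ge0$ and a positive measure $\nu$ \citep[Theorem 6.2]{ssv}. Its limits at $0$ and $\infty$ are $0$ and $t_+-t_-$. Hence
\[
\Lambda'(z)=t_-+\int\frac{e^z}{e^z+u}\,\nu(du),\qquad \nu\big((0,\infty)\big)\le r.
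\]

Write $s=e^\beta/(e^\beta+u)$. Then $v=\int s(1-s)\,d\nu$ and $\Lambda'''(\beta)=\int s(1-s)(1-2s)\,d\nu$, which gives the first two bounds. For $0\le y<\pi$, put $\Delta=1-2s(1-s)(1-\cos y)\in(0,1]$. Then
\[
\frac{d}{dy}\log\chi(y)
=\ii\int\Big(\frac{se^{\ii y}}{1-s+se^{\ii y}}-s\Big)d\nu
=\int s(1-s)\,\frac{-\sin y+\ii(2s-1)(1-\cos y)}{\Delta}\,d\nu .
\]
The real part is at most $-v\sin y$. For $y\le\pi/2$, we have $\Delta\ge\{1+(2s-1)^2\}/2\ge|2s-1|$, so the imaginary part has absolute value at most $v(1-\cos y)\le vy^2/2$. Integrating from $0$ to $y$ gives the last two bounds.
\end{proof}

\begin{lemma}[Gaussian smoothing]\label{lem:lc}
With $\sigma$ as in \eqref{eq:noise} and $Z$ independent of $T$, the density of $T+\sigma Z$ is log-concave.
\end{lemma}

\begin{proof}
Let $q$ be this density, and fix $x$. Choose $\beta$ with $\Lambda'(\beta)+\sigma^2\beta=x$. The tilted density $q_\beta(u)\propto e^{\beta u}q(u)$ has mean $x$ and variance $V=v+\sigma^2\ge4$. Its centered characteristic function is $\varphi(y)=\chi(y)e^{-\sigma^2y^2/2}$. Since $(\log q)''(x)\le q_\beta''(x)/q_\beta(x)$, it suffices to show that
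\[
-\pi q_\beta''(x)=\int_0^\infty y^2\operatorname{Re}\varphi(y)\,dy>0.
\]
We split the integral into three ranges and use Lemma~\ref{lem:cf}.

On $[0,\pi/2]$ we have $1-\cos y\ge0.4y^2$, so
\[
(1-Vy^2/2)_+\le|\varphi(y)|\le e^{-0.4Vy^2},\qquad
\operatorname{Re}\varphi(y)\ge|\varphi(y)|\,(1-v^2y^6/72).
\]
As $\sqrt{2/V}<\pi/2$, this range contributes at least
\[
\frac{2^{5/2}}{15}V^{-3/2}-\frac{\Gamma(9/2)\,v^2}{144\,(0.4V)^{9/2}}
\ge\Big(0.37-\frac{5v^2}{V^3}\Big)V^{-3/2}\ge0.18\,V^{-3/2}.
\]
The last step uses $v^2/V^3\le4/(27\sigma^2)\le1/27$.

For the other two ranges, use
\[
\int_b^\infty y^2e^{-\sigma^2y^2/2}dy\le\Big(\frac b{\sigma^2}+\frac1{b\sigma^4}\Big)e^{-\sigma^2b^2/2}.
\]
On $[\pi/2,\pi)$ we have $|\chi|\le e^{-v}$. The absolute contribution is therefore at most $0.44e^{-V}\le0.07\,V^{-3/2}$, because $V^{3/2}e^{-V}\le8e^{-4}$ for $V\ge4$.

On $[\pi,\infty)$ the absolute contribution is at most $e^{-9\sigma^2/2}$. Since $r=e^{3\sigma^2-12}$, we have $V\le r/4+\sigma^2\le5e^{3\sigma^2-12}$, so this is less than $0.01\,V^{-3/2}$. The three contributions add to at least $0.1\,V^{-3/2}>0$.
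\end{proof}

\begin{lemma}[Logistic smoothing]\label{lem:logistic}
Let $Y$ have a positive log-concave density and be independent of the variables $L,L'$ in \eqref{eq:noise}. Let $h$ be nondecreasing with at most linear growth. Write $g$ for the density of $Y+L'+L$, and put $\mu(x)=\E[h(L)\mid Y+L'+L=x]$. Then, for every $x_0$,
\[
x\mapsto g(x)\{\mu(x)-\mu(x_0)\}\quad\text{is nondecreasing on }[x_0-1,x_0+1].
\]
In particular, the continuous function $\mu$ is nondecreasing.
\end{lemma}

\begin{proof}
Put $\theta=\log2$. The density of $L$ is $\lambda(x)=\frac\theta4\cosh^{-2}(\theta x/2)$. Fix $|\delta|\le1$, and set $b=\theta\delta/2$ and $t=\tanh(\theta(x+\delta)/2)$. Then
\[
\frac{\lambda'(x+\delta)}{\lambda(x)}=-\theta\,t\,(\cosh b-t\sinh b)^2 .
\]
Its derivative in $t$ is $-\theta(\cosh b-t\sinh b)(\cosh b-3t\sinh b)$. This is nonpositive, because $|t|<1$ and $|\tanh b|\le\tanh(\theta/2)=1/3$. So the ratio is nonincreasing in $x$.

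Let $f$ be the density of $Y+L'$. Then
\[
\frac{f'(x+\delta)}{f(x)}=\E\Big[\frac{\lambda'(L'+\delta)}{\lambda(L')}\,\Big|\,Y+L'=x\Big].
\]
By log-concavity of the density of $Y$, the conditional law of $L'$ increases with $x$ in the likelihood ratio order. Hence $f'(x+\delta)/f(x)$ is also nonincreasing in $x$.

Finally, $g(x)\{\mu(x)-\mu(x_0)\}=\int\{h(u)-\mu(x_0)\}\lambda(u)f(x-u)\,du$. Since $f'$ is bounded, the derivative in $x$ is
\[
g(x_0)\Cov\Big(h(L),\ \frac{f'(x-L)}{f(x_0-L)}\ \Big|\ Y+L'+L=x_0\Big).
\]
For $|x-x_0|\le1$, this is the covariance of two nondecreasing functions of $L$, so it is nonnegative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:efron}}

Write $\xi=L+L'+\sigma Z$ and let $f_\xi$ be its density. A subscript $w$ denotes conditioning on $W=w$. We will show that
\begin{equation}\label{eq:claim}
\Cov_w\big(\phi(B),h(L)\big)\le0
\end{equation}
for every $w$, every increasing $\phi$, and every nondecreasing $h$ with at most linear growth.

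To see that this suffices, let $h_1(x)=-\lambda'(x)/\lambda(x)=\theta\tanh(\theta x/2)$. Differentiating the convolution $f_\xi$ through its logistic factor or its Gaussian factor gives
\[
-\frac{f_\xi'(\xi)}{f_\xi(\xi)}=\E[h_1(L)\mid\xi]=\E[Z/\sigma\mid\xi].
\]
The conditional law of $B$ is proportional to $f_\xi(w-T)$. Hence
\[
\frac d{dw}\E_w\phi(B)=\Cov_w\Big(\phi(B),\frac{f_\xi'(w-T)}{f_\xi(w-T)}\Big)=-\Cov_w\big(\phi(B),h_1(L)\big),
\]
and \eqref{eq:claim} implies the theorem. We record one more consequence. Since $L$ and $L'$ have the same law, the nondecreasing function $h_0(x)=2x+\sigma^2h_1(x)$ satisfies $\E[h_0(L)\mid\xi]=\xi$. That is,
\begin{equation}\label{eq:h0}
\E_w[-h_0(L)\mid B]=T-w.
\end{equation}

We prove \eqref{eq:claim} by induction on $N$, with $r$ fixed, simultaneously for all populations and all $m$ with $\min(m,N-m)\le r$. The cases $m\in\{0,N\}$ are trivial, so let $0<m<N$. Every smaller sampling problem used below satisfies the same constraint involving $r$. Fix $w$ and $h$, and put
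\[
X_i=\One{i\in B},\qquad U=-h(L),\qquad u_i=\Cov_w(X_i,U).
\]

\paragraph{Step 1: if $a_i\le a_j$, then $u_i>0>u_j$ is impossible.}
Let $i\ne j$ and $R=[N]\setminus\{i,j\}$. Let $T'$ be the sum of the weights in a uniform $(m-1)$-subset of $R$. By Lemma~\ref{lem:lc}, we may apply Lemma~\ref{lem:logistic} to $Y=T'+\sigma Z$. Let $g$ and $\mu$ be the resulting functions.

Write $\pi_{st}=\PP_w(X_i=s,X_j=t)$ and $\bar\mu=\E_wh(L)$. If $\pi_{00}>0$, write $\mu_{00}=\E_w[h(L)\mid X_i=X_j=0]$; otherwise omit the terms containing it. Since $u_i=\E_w[(1-X_i)(h(L)-\bar\mu)]$,
\begin{equation}\label{eq:u}
\begin{split}
u_i&=\pi_{00}(\mu_{00}-\bar\mu)+\pi_{01}\{\mu(w-a_j)-\bar\mu\},\\
u_j&=\pi_{00}(\mu_{00}-\bar\mu)+\pi_{10}\{\mu(w-a_i)-\bar\mu\}.
\end{split}
\end{equation}

Both $\mu(w-a_i)$ and $\mu(w-a_j)$ lie in the interval $J=[\mu(w-1),\mu(w)]$. We show that $\mu_{00}$ does too. If $\pi_{00}>0$, then $1\le m\le N-2$. Add one element $*$ of weight $a_*$ to $R$, and sample $m$ elements from this population of size $N-1$. Given that the noisy sum is $w$, the mean of $h(L)$ is $\mu(w-a_*)$ if $*$ is selected, and $\mu_{00}$ if it is not.
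\begin{itemize}
\item Take $a_*=0$ and place $*$ first. The indicator that $*$ is not selected is increasing, so the induction hypothesis gives $\mu_{00}\le\mu(w)$.
\item Take $a_*=1$ and place $*$ last. The indicator that $*$ is selected is increasing, so the induction hypothesis gives $\mu(w-1)\le\mu_{00}$.
\end{itemize}

If $\bar\mu\notin J$, it follows from \eqref{eq:u} that $u_i$ and $u_j$ have the same sign. If $\bar\mu\in J$, then $\bar\mu=\mu(x_0)$ for some $x_0\in[w-1,w]$. The probabilities $\pi_{10}$ and $\pi_{01}$ are the same positive multiple of $g(w-a_i)$ and $g(w-a_j)$, respectively. So $u_j-u_i$ is a positive multiple of
\[
g(w-a_i)\{\mu(w-a_i)-\mu(x_0)\}-g(w-a_j)\{\mu(w-a_j)-\mu(x_0)\},
\]
which is nonnegative by Lemma~\ref{lem:logistic}. This completes Step 1.

\paragraph{Step 2: reduction to the covariance with $T$.}
Put $\gamma_i=\Cov_w(X_i,\phi)$ and $s_i=\Var_w(X_i)>0$. Conditioning on $X_i$ leaves a problem of the same form on $N-1$ elements, with $w$ replaced by $w-a_iX_i$. The restriction of $\phi$ is still increasing. By the induction hypothesis and the law of total covariance,
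\[
\Cov_w(\phi,U)\ge\Cov_w\big(\E_w[\phi\mid X_i],\E_w[U\mid X_i]\big)=\frac{\gamma_iu_i}{s_i}\qquad\text{for every }i.
\]

Suppose that \eqref{eq:claim} fails, so that $\Cov_w(\phi,U)=-\eta<0$. Then $\gamma_iu_i\le-\eta s_i$, and no $u_i$ is zero. Since $\sum_iX_i=m$, we have $\sum_iu_i=0$, so both signs occur. By Step 1, there is a number $a^*$ such that
\[
b_i:=\frac{a_i-a^*}{u_i}>0\qquad\text{for every }i.
\]
As $T-ma^*=\sum_i(a_i-a^*)X_i$, we obtain
\begin{equation}\label{eq:theta}
\Cov_w(\phi,T)=\sum_ib_iu_i\gamma_i\le-\eta\,\Theta,\qquad\text{where }\Theta=\sum_ib_is_i>0.
\end{equation}
Thus a failure of \eqref{eq:claim}, for any $h$, implies $\Cov_w(\phi,T)<0$. It remains to exclude this.

\paragraph{Step 3: $\Cov_w(\phi,T)\ge0$.}
For $N=2$, both $\phi$ and $T$ are nondecreasing functions of $X_2$, and the inequality holds.

Let $N\ge3$, and suppose $\Cov_w(\phi,T)=-\eta<0$. Take $h=h_0$. By \eqref{eq:h0}, $\Cov_w(\phi,U)=-\eta$ and $u_i=\Cov_w(X_i,T)$. Step 2 applies, and \eqref{eq:theta} gives $\Theta\le1$. On the other hand, by the Cauchy--Schwarz inequality,
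\[
0<\Var_w(T)=\sum_ib_iu_i^2\le\sum_ib_is_i\Var_w(T)=\Theta\Var_w(T).
\]
So equality must hold in every term. Every $X_i$ is then a nonconstant affine function of $T$, and $X_2$ is a function of $X_1$. But every $m$-subset has positive conditional probability, and $N\ge3$, so $(X_1,X_2)$ takes at least three values. This contradiction completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:mc}}\label{app:main}

\paragraph{Monotonicity in the reference sample.}
Each of $p_l$, $\bar p_l$ and $p_l^\circ$ is a symmetric, nondecreasing function of the tie-broken reference scores. For rank weights, the permutation distribution is fixed, and raising a reference score cannot increase $T_l$. For value weights, raising a reference score cannot increase any difference $T_l-T_l(B)$.

Fix $k\in I_0$. Let $\F$ be generated by the sorted pooled sample of comparison $k$, including its tie-breakers, together with the scores, tie-breakers and noise variables of all other groups. Let $B\subset[N_k]$ be the set of pooled ranks of group $k$. By Assumption~\ref{as}, $B$ is uniform given $\F$. Replacing an element of $B$ by a larger one lowers one reference score. Therefore
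\begin{equation}\label{eq:mono}
\text{given $\F$, the negative of each $p$-value with index $l\ne k$ is an increasing function of $B$.}
\end{equation}

\paragraph{Positive regression dependence.}
Given $\F$, the sorted weights are constants in $[0,1]$, and $G_k$ is the continuous, strictly decreasing tail function of $T_k+\xi_k$. So $p_k$ is uniform and independent of $\F$. By Theorem~\ref{thm:efron},
\begin{equation}\label{eq:reg}
\E[\phi(B)\mid p_k=x,\F]\ \text{ is nonincreasing in $x$ for every increasing $\phi$.}
\end{equation}
Let $A\subset\R^K$ be increasing, and let $(x,p_{-k})$ denote $p$ with its $k$th coordinate set to $x$. For $x\le x'$, \eqref{eq:mono} and \eqref{eq:reg} give
\[
\PP\big((x,p_{-k})\in A\mid p_k=x,\F\big)
\le\PP\big((x,p_{-k})\in A\mid p_k=x',\F\big)
\le\PP\big((x',p_{-k})\in A\mid p_k=x',\F\big).
\]
Averaging over $\F$, which is independent of $p_k$, proves PRDS. The FDR bound for $(p_k)$ follows from \citet[Theorem 1.2]{by}.

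\paragraph{The nonrandomized version.}
We use the dependency control argument of \citet{br}. Condition on $\F$, and let $\tau=\tau(B)$ be a positive increasing function with values $t_1<\dots<t_J$. Put $t_0=0$. By \eqref{eq:reg}, $\PP(\tau\le t\mid p_k\le x)$ is nondecreasing in $x$. Thus
\begin{align*}
\E\frac{\One{p_k\le\tau}}\tau
&\le\sum_{j=1}^J\big\{\PP(\tau\le t_j\mid p_k\le t_j)-\PP(\tau\le t_{j-1}\mid p_k\le t_j)\big\}\\
&=1+\sum_{j=1}^{J-1}\big\{\PP(\tau\le t_j\mid p_k\le t_j)-\PP(\tau\le t_j\mid p_k\le t_{j+1})\big\}\le1.
\end{align*}
The event $\{\xi_k\ge-c_{r_k}\}$ is independent of $B$ and has probability $\omega=r_k/(r_k+1)$. On this event, $p_k\le\omega\bar p_k$. Applying the last display to $\omega\tau$, we get
\begin{equation}\label{eq:dc}
\E\Big[\frac{\One{\bar p_k\le\tau}}\tau\,\Big|\,\F\Big]
\le\E\Big[\frac{\One{p_k\le\omega\tau}}{\omega\tau}\,\Big|\,\F\Big]\le1.
\end{equation}

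For any input $(q_1,\dots,q_K)$ to BH, let $R_k$ be the number of rejections when $q_k$ is replaced by $0$, and put $\tau_k=\alpha R_k/K$. Then $H_k$ is rejected exactly when $q_k\le\tau_k$, and in that case there are $R_k$ rejections. Hence
\begin{equation}\label{eq:fdr}
\FDR=\frac\alpha K\sum_{k\in I_0}\E\frac{\One{q_k\le\tau_k}}{\tau_k}.
\end{equation}
For $q=\bar p$, the threshold $\tau_k$ is an increasing function of $B$ given $\F$, by \eqref{eq:mono}. So \eqref{eq:dc} gives $\FDR\le K_0\alpha/K$.

\paragraph{The Monte Carlo version.}
Given $p$, the counts $(M+1)\hat p_l-1$ are independent $\mathrm{Bin}(M,p_l)$ variables. For $k\in I_0$, the $k$th count is therefore uniform on $\{0,\dots,M\}$, so $\hat p_k$ is valid. Given that this count is $j$, $p_k$ has the $\mathrm{Beta}(j+1,M-j+1)$ law, which increases stochastically with $j$.

For an increasing set $A$, the probability $\PP((x,\hat p_{-k})\in A\mid p)$ is nondecreasing in $x$ and $p$. Since $p$ is PRDS, its conditional mean given $p_k=u$ is nondecreasing in $x$ and $u$. Integrating over the beta law shows that $\hat p$ is PRDS. \qed

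\subsection{Proof of Theorem~\ref{thm:cost}}

\paragraph{Proof of the first claim.}
Fix the data, drop the index $k$, and write $c=c_r$ and $\ell=\log(eK/\alpha)\ge1$. Let $T$ follow the permutation distribution, centered to have mean zero, and let $t$ be the centered observed value. Let $G$ be the tail function of $W=T+\xi$. Then
\[
p^\circ=\PP(T\ge t),\qquad \bar p=(1+1/r)\,G(t-c).
\]
The lower bound follows from $G(t-c)\ge p^\circ\bar F_r(-c)$.

For the upper bound, we may assume that $\varepsilon$ is below a small absolute constant. All constants below are absolute. Since $v\le r/4$, we have $1/r\le\varepsilon$. For $0\le b\le1/2$,
\[
0\le\log\E e^{b\xi}\le C_0b^2\log(1+r).
\]
Markov's inequality with $b=1/2$ gives $c=O(\log(1+r))$. By Lemma~\ref{lem:cf}, $ve^{-b}\le\Lambda''(b)\le ve^b$. Since also $v\ge\log^2(1+r)$, there is $C_1$ such that
\begin{equation}\label{eq:mgf}
vb^2/4\le\log\E e^{bW}\le C_1vb^2,\qquad0\le b\le1/2.
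\end{equation}

Set $\beta=\sqrt{\ell/v}=\varepsilon/\log(1+r)$, $w_0=(C_1+1)\ell/\beta$ and $C_2=8C_1+12$. Then $c\beta=O(\varepsilon)$. For small $\varepsilon$, we have $C_2\beta\le1/2$ and $2c\le w_0$. By Markov's inequality and \eqref{eq:mgf},
\[
G(w_0)\le e^{-\ell}\le\alpha/(2K).
\]

By Lemma~\ref{lem:lc} and closure of log-concavity under convolution, $W$ has a log-concave density. Its hazard rate $-G'/G$ is therefore nondecreasing. We claim that this rate is at most $2C_2\beta$ on $(-\infty,2w_0]$. Otherwise, $(W-2w_0)_+$ is stochastically smaller than an exponential variable of rate $2C_2\beta$, so $\E e^{C_2\beta W}\le2e^{2C_2\beta w_0}$. With \eqref{eq:mgf}, this gives
\[
C_2^2\ell/4\le\log2+2C_2(C_1+1)\ell,
\]
which is false by the choice of $C_2$.

If $t-c\ge w_0$, then $\bar p\le(1+\varepsilon)\alpha/(2K)$, as required. If not, then $t+c\le2w_0$, and the hazard bound gives $G(t+c)\ge e^{-4C_2c\beta}G(t-c)$. The function $\bar F_r$ is log-concave with $\bar F_r(0)=1/2$, so $\bar F_r(x+c)\le2\bar F_r(c)\bar F_r(x)$ for $x\ge0$. Splitting according to whether $T\ge t$,
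\[
G(t+c)=\E\bar F_r(t-T+c)\le p^\circ+\frac2{r+1}\,G(t-c).
\]
Together these give $p^\circ\ge(1-O(\varepsilon))G(t-c)$, and so $\bar p\le(1+O(\varepsilon))p^\circ$.

Finally, suppose that BH with $(p_k^\circ)$ at level $\alpha/(1+\delta)$ makes $R\ge1$ rejections. Each rejected index has $\bar p_k\le\alpha R/K$ by the bound just proved. So all of them are rejected by BH with $(\bar p_k)$ at level $\alpha$.

\paragraph{Proof of the second claim.}
Use \eqref{eq:fdr} with $q=p^\circ$. Fix $k\in I_0$ and condition on $\F$, which determines $\rho_k$ and $\varepsilon_k$. By \eqref{eq:mono}, $\tau_k$ is increasing in $B$. Also $\tau_k\ge\alpha/K$.

Suppose that $\rho_k\varepsilon_k\le1/C$, and write $\kappa=1+C\rho_k\varepsilon_k$. Map the weights of comparison $k$ affinely onto $[0,1]$. This leaves $p_k^\circ$ unchanged and replaces $\varepsilon_k$ by $\rho_k\varepsilon_k$. Let $\bar p_k$ be computed from these weights. By the first claim, $p_k^\circ\le\tau_k$ implies $\bar p_k\le\kappa\tau_k$. Inequality \eqref{eq:dc} only requires the sorted weights to be constants in $[0,1]$ given $\F$. Applying it to $\kappa\tau_k$ gives
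\[
\E\big[\One{p_k^\circ\le\tau_k}/\tau_k\mid\F\big]\le\kappa.
\]

In the remaining case, this conditional expectation is at most
\[
\sum_{j=1}^K\frac K{\alpha j}\,\PP\Big(\frac{\alpha(j-1)}K<p_k^\circ\le\frac{\alpha j}K\,\Big|\,\F\Big)\le\HK,
\]
by conditional validity of $p_k^\circ$ and summation by parts. \qed

\subsection{Proof of Theorem~\ref{thm:ks}}

The $p$-values $p_l^{\mathrm{KS}}$ are symmetric and nondecreasing in the reference scores, so \eqref{eq:mono} holds. For $k\in I_0$, $p_k^{\mathrm{KS}}$ is a function of $B$, and is therefore independent of $\F$. By the argument of Appendix~\ref{app:main}, it suffices to verify \eqref{eq:reg}.

Read the pooled sample from largest to smallest. Step up for a comparison score and down for a reference score. This encodes $B$ as a uniform path $(X_t)_{t=0}^{2n}$ with steps $\pm1$ and $X_0=X_{2n}=0$. Increasing functions of $B$ are those that increase with $X$ pointwise. Moreover, $\max_tX_t=nD_k$, and $p_k^{\mathrm{KS}}$ is strictly decreasing in this maximum. So, for $0\le h<n$, we must couple a uniform path $X$ with maximum $h$ and a uniform path $X'$ with maximum $h+1$ so that $X\le X'$.

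\paragraph{A bijection.}
We use a standard last-passage decomposition. For each $j\in[h]$, the step after the last visit of $X$ to level $j$ goes down. Turn these $h$ steps into up steps. The resulting path $Y$ satisfies $Y_0=0$ and $Y_{2n}=\max_tY_t=2h$, and the changed steps are its first passages to the levels $h+1,\dots,2h$. Conversely, given any such $Y$, turning these first passages into down steps gives a path from $0$ to $0$ with maximum $h$, in which they follow the last visits to $h,\dots,1$. The map is thus a bijection. With $\bar Y_t=\max_{s\le t}Y_s$, its inverse is
\begin{equation}\label{eq:path}
X_t=Y_t-2(\bar Y_t-h)_+=\min\{Y_t,\ Y_t-2\bar Y_t+2h\}.
\end{equation}

\paragraph{A coupling.}
By the reflection principle, the number of nonnegative paths from $d$ to $0$ in $s$ steps is $\frac{d+1}{s+1}\binom{s+1}{(s-d)/2}$. A uniform $Y$ is therefore a Markov chain. When $s$ steps remain and $2h-Y_t=d$, it steps up with probability
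\[
\frac d{d+1}\cdot\frac{s+d+2}{2s},
\]
which increases with $d$. The same rule governs the path $Y'$ for $h+1$, with $d'=2h+2-Y'_t$.

Generate both chains from the same uniform variables. Initially $d'-d=2$. While this holds, $Y'$ steps up whenever $Y$ does, so the gap stays at $2$ or falls to $0$. Once it is $0$, the two paths take the same steps. Hence $\Delta_t=Y_t'-Y_t$ takes values in $\{0,2\}$ and is nondecreasing in $t$. In particular, $\bar Y'_t-\bar Y_t\le\Delta_t$.

Pass from $(Y,h)$ to $(Y',h+1)$ in \eqref{eq:path}. The first term in the minimum changes by $\Delta_t\ge0$. The second changes by at least $\Delta_t-2\Delta_t+2\ge0$. Thus $X\le X'$. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}

We realize, with rank tests, an extremal configuration of the type used by \citet{hommel}. Assign distinct primes $q_J$ to the nonempty sets $J\subset[K]$, and let $n=\max_Jq_J$. For small $\epsilon>0$, place adjacent intervals $I_J\subset[0,1]$, starting from $0$ in order of increasing $q_J$, with lengths determined by
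\[
\binom n{q_J}|I_J|^{q_J}=\epsilon\Big/\binom{K-1}{|J|-1}.
\]
Define $d_k:[0,1]\to[0,1]$ to be zero outside these intervals, and on $I_J$ set
\[
d_k=\frac{1-\eta|J|}{q_J}\quad\text{if }k\in J,\qquad
d_k=\frac{1-\eta(K+1)}{q_J}\quad\text{if }k\notin J.
\]
Here $\eta>0$ does not depend on $\epsilon$. It is small enough that every $d_k$ is nonnegative and nonincreasing, and that $\eta K<1/\prod_Jq_J$.

Use the rank weights $a_k(i)=1-d_k(i/N_k)$. Up to an additive constant, $T_k$ is the sum of $d_k(\text{rank}/N_k)$ over the reference sample. Let $n_1=\dots=n_K\to\infty$, with $n$ fixed. Then, almost surely,
\[
p_k^\circ\to\pi_k:=\PP\Big(\sum_{i=1}^nd_k(S_i^*)\ge\sum_{i=1}^nd_k(S_i)\,\Big|\,S_1,\dots,S_n\Big),
\]
where $S_1^*,\dots,S_n^*$ is an independent uniform sample.

Let $E_J$ be the event that exactly $q_J$ reference scores lie in $I_J$ and the others lie outside all the intervals. These events are disjoint, and $\PP(E_J)=(1+o(1))\,\epsilon/\binom{K-1}{|J|-1}$ as $\epsilon\to0$. On $E_J$, for $k\in J$, the observed sum is $1-\eta|J|$.

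To evaluate $\pi_k$, consider a configuration with $j_{J'}$ of the $S_i^*$ in each $I_{J'}$, and put $x=\sum_{J'}j_{J'}/q_{J'}$. Its probability is $O(\epsilon^x)$, and there are finitely many configurations.
\begin{itemize}
\item If $x<1$, its sum is at most $x\le1-1/\prod_{J'}q_{J'}<1-\eta K$, so it does not contribute.
\item If $x>1$, it contributes $o(\epsilon)$.
\item If $x=1$, clearing denominators shows that each $q_{J'}$ divides $j_{J'}$. So it is the configuration of a single event $E_{J'}$. It contributes exactly when $k\in J'$ and $|J'|\le|J|$.
\end{itemize}
There are $\binom{K-1}{l-1}$ sets of size $l$ containing $k$. Hence $\pi_k=(1+o(1))|J|\epsilon$ on $E_J$, for every $k\in J$.

Take $\alpha=(1+\delta/2)K\epsilon$ with $\epsilon$ small. On $E_J$, at least $|J|$ of the limiting $p$-values are strictly below $\alpha|J|/K$, so BH eventually makes a rejection. All nulls are true, so the limit inferior of the FDR is at least
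\[
\sum_J\PP(E_J)=(1+o(1))\,\epsilon\sum_{l=1}^K\frac{\binom Kl}{\binom{K-1}{l-1}}
=(1+o(1))\,\frac{\HK\alpha}{1+\delta/2}.
\]
Choosing $\epsilon$ small, and then the group sizes large, proves the claim. \qed

\end{document}
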